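\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{alphacorollary}[alphatheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\renewcommand{\labelenumi}{\normalfont(\roman{enumi})}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sD}{\mathsf{D}}
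\newcommand{\bx}{\mathbf{x}}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\fr}{\operatorname{fr}}

\begin{document}

\title[Sparse multiplicative generalised polynomials]{Multiplicative generalised polynomials that vanish almost everywhere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a multiplicative generalised polynomial which vanishes almost everywhere is supported on integers composed of finitely many primes, and we determine exactly which supports occur. This answers a question of Konieczny and completes the classification of multiplicative generalised polynomials with finitely many values. We also characterise the generalised polynomial sets of $S$-units, and prove that neither the factorials nor the integer parts of the powers of $3/2$ form a generalised polynomial set.
\end{abstract}

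\maketitle

\section{Introduction}

\subsection{Background}
A \emph{generalised polynomial} is a sequence that can be written down using real polynomials, sums, products and the integer part $\lfloor\cdot\rfloor$. A complex sequence qualifies if its real and imaginary parts do. The zeros in $\NN$ of such a sequence form a \emph{generalised polynomial set}. Bergelson and Leibman \cite{BL07} described these sets in terms of orbits on nilmanifolds. Equidistribution of such orbits says little about sets of density zero, and those are quite varied. They include the Fibonacci numbers \cite{BK18}, the values of linear recurrences attached to Salem numbers \cite{BK23}, and all sufficiently thin sets.

\begin{theorem}[{\cite[Thm.\ C]{BK18}}]\label{thm:thin}
Let $c>0$ and let $n_i\in\NN$ satisfy $n_{i+1}>n_i^{1+c}$ for all $i$. Then $\{n_i : i\in\NN\}$ is a generalised polynomial set.
\end{theorem}

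Negative results are harder to come by. Konieczny \cite{Kon22} proved that the powers of an integer $k\ge2$ do not form a generalised polynomial set; other criteria are surveyed in \cite{AK23}. He later considered \emph{multiplicative} sequences, that is, those with $f(1)=1$ and $f(mn)=f(m)f(n)$ for coprime $m,n$. Below, ``almost everywhere'' means outside a set of natural density zero.

\begin{theorem}[{\cite[Thm.\ A]{Kon24}}]\label{thm:dense}
Let $f\colon\NN\to\CC$ be a multiplicative generalised polynomial. Then either $f(n)=\chi(n)n^a$ for a periodic multiplicative sequence $\chi$ and an integer $a\ge0$, or $f$ vanishes almost everywhere.
\end{theorem}

A completely multiplicative sequence of the second kind vanishes for all $n\ge2$ \cite[Thm.\ B]{Kon24}. In general Theorem \ref{thm:thin} gives many examples of the second kind. Their classification is posed as an open problem in \cite[Sec.\ 1.3]{Kon24}, together with the following test case.

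\begin{question}\label{q:main}
Let $p_1<p_2<\cdots$ be a rapidly increasing sequence of primes. Is the set of squarefree products of the $p_i$ generalised polynomial?
\end{question}

\subsection{New results}
Our classification uses a notion of rank for subsets of $\ZZ^l$, where $\ZZ^l$ carries the supremum norm $|\cdot|$. For $B\in\NN$, let $\cR_0(B)$ be the family of sets with at most one element. A set $A$ belongs to $\cR_{r+1}(B)$ if there is a \emph{centre} $c\in\ZZ^l$ such that each \emph{shell}
\[
\{a\in A : 2^j\le|a-c|<2^{j+1}\}\qquad(j\ge0)
\]
is a union of at most $B$ members of $\cR_r(B)$. We say that $A$ has \emph{finite rank} if it belongs to some $\cR_r(B)$. Lacunary sets have finite rank, and so do $\{2^i+2^j\}$ and $\{2^i-2^j\}$. The squares do not, since a member of $\cR_r(B)$ has $O((\log N)^r)$ elements in any set of diameter $N\geq 2$.

\begin{alphatheorem}\label{thm:A}
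Let $f\colon\NN\to\CC$ be multiplicative and zero almost everywhere. For a prime $p$ put $A_p=\{a\ge0 : f(p^a)\ne0\}$.
\begin{enumerate}
\item If $f$ is a generalised polynomial, then $A_p=\{0\}$ for all but finitely many $p$, and every $A_p$ has finite rank.
\item Conversely, if the sets $A_p$ satisfy these conditions and $f$ takes finitely many values, then $f$ is a generalised polynomial.
\end{enumerate}
\end{alphatheorem}

The answer to Question \ref{q:main} is therefore negative. Theorems \ref{thm:dense} and \ref{thm:A} together give the full list of supports of multiplicative generalised polynomials. They also give the full list of such sequences with finitely many values, namely the periodic ones and those in (ii). For sequences that vanish almost everywhere and take infinitely many values, we determine the supports but not the values; see Question \ref{q:values}.

Once the number of primes is finite, multiplicativity is no longer needed.

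\begin{alphatheorem}\label{thm:B}
Let $S$ be a finite set of primes and let $A$ be a set of vectors in $\ZZ^S$ with non-negative entries. Then $\{\prod_{p\in S}p^{a_p} : a\in A\}$ is a generalised polynomial set if and only if $A$ has finite rank.
\end{alphatheorem}

All our negative results come from one principle: in a generalised polynomial set, multiplicative structure forces additive structure. Write $H(a/b)=\max(|a|,|b|)$ for coprime integers $a,b$. For finite non-empty sets of positive integers put $\spr T=\max T/\gcd T$ and
\[
X(T_0,T_1)=2\,\spr T_0\,\spr T_1,\qquad Q(T_0,T_1)=H(\gcd T_1/\gcd T_0).
\]
Let $C\ge1$. A \emph{$C$-tree of depth $0$} is a singleton. A \emph{$C$-tree of depth $r+1$} is a union $T_0\cup T_1$ of two $C$-trees of depth $r$ with $Q(T_0,T_1)\ge X(T_0,T_1)^C$. The pairs $(T_0,T_1)$ used in building a tree are its \emph{branchings}. The complexity of a generalised polynomial set is defined in Section \ref{ssec:gp}.

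\begin{alphatheorem}\label{thm:C}
For each $K$ there is $r=r(K)$, and for each $M$ there is $C=C(K,M)$, with the following property. If a generalised polynomial set of complexity at most $K$ contains a $C$-tree $T$ of depth $r$, then it contains an $M$-term arithmetic progression whose difference is a positive multiple of $\gcd T$.
\end{alphatheorem}

\begin{alphacorollary}\label{cor:D}
The following sets are not generalised polynomial:
\begin{enumerate}
\item $\{a_n : n\in\NN\}$, where $a_n$ is an increasing sequence of positive integers with $a_n\mid a_{n+1}$ and $\log a_{n+1}/\log a_n\to1$, such as the factorials or the primorials;
\item $\{\lfloor\xi\lambda^n+\eta\rfloor : n\ge0\}\cap\NN$, where $\lambda>1$ is rational, $\xi>0$ and $0\le\eta<1$.
\end{enumerate}
\end{alphacorollary}

The proof of Theorem \ref{thm:C} uses two techniques from \cite{Kon22}. Multiplication by an integer acts on the data defining a generalised polynomial through integral triangular maps, and a Zariski closure which has stabilised admits a group of symmetries containing a dilation. In \cite{Kon22} the closures are taken along ultrafilters and the symmetries come from iterating a single map. A tree need not repeat any ratio, so we compare the two halves of a branching by means of heights. For the positive results we also use a theorem from \cite{Kon22} on limits of generalised polynomials.

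\subsection{Future directions}
Let $p$ be a prime and let $A\subset\NN$ have finite rank. By Theorem \ref{thm:B}, any generalised polynomial can be restricted to $\{p^a : a\in A\}$, and then given the value $1$ at $1$ and $0$ elsewhere, to yield a multiplicative generalised polynomial. What remains of the classification thus includes an interpolation problem in which multiplicativity plays no part.

\begin{question}\label{q:values}
For $A$ of finite rank, which sequences on $\{p^a : a\in A\}$ are restrictions of generalised polynomials?
\end{question}

Rounded powers of real numbers are discussed in \cite[Sec.\ 6]{BK18} and \cite{BK23}. Our argument for them depends on the base being rational.

\begin{question}
Does Corollary \ref{cor:D}(ii) hold for every transcendental $\lambda>1$?
\end{question}

\subsection{Organisation}
Section \ref{sec:prelim} fixes notation and states the results we quote. Section \ref{sec:prep} relates rank to trees. In Section \ref{sec:triangular} we attach a group of triangular maps to a generalised polynomial set, and in Section \ref{sec:progression} we use it to prove a quantitative form of Theorem \ref{thm:C}. Section \ref{sec:construction}, which is independent of the two preceding ones, constructs formulae for sets of finite rank. The main theorems are assembled in Section \ref{sec:main}.

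\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We put $\NN=\{1,2,\dots\}$. For a place $v$ of $\QQ$, the usual absolute value is $|\cdot|_v$. Rational numbers satisfy $H(x)=\prod_v\max(1,|x|_v)$ and $H(xy)\le H(x)H(y)$, as well as
\begin{equation}\label{eq:liouville}
|x-y|_v\ge\frac1{2H(x)H(y)}\qquad(x\ne y).
\end{equation}
If $S$ is a finite set of primes, an \emph{$S$-unit} is a number $q=\prod_{p\in S}p^{a_p}$ with \emph{exponent vector} $a\in\ZZ^S$. With $P=\prod_{p\in S}p$ we have
\begin{equation}\label{eq:height-norm}
2^{|a|}\le H(q)\le P^{|a|}.
\end{equation}
We identify $S$-units with their exponent vectors when speaking of rank, shells and diameters.

\subsection{Generalised polynomials}\label{ssec:gp}
Let $K\ge2$ be an integer. A set $E\subset\NN$ has \emph{complexity at most $K$} if there are $s\le K$ and polynomials $P_i\in\RR[t,y_1,\dots,y_{i-1}]$ $(1\le i\le s+1)$, with degrees and absolute values of coefficients at most $K$, such that
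\begin{equation}\label{eq:program}
\begin{split}
y_i(n)&=\lfloor P_i(n,y_1(n),\dots,y_{i-1}(n))\rfloor\qquad(1\le i\le s),\\
E&=\{n\in\NN : P_{s+1}(n,y_1(n),\dots,y_s(n))=0\}.
\end{split}
\end{equation}
Listing the integer parts in a formula from the inside out shows that each generalised polynomial set has finite complexity. The indicator function of a generalised polynomial set is a generalised polynomial \cite[Lem.\ 1.2]{BK18}, so these sets are closed under Boolean operations. Generalised polynomials in several real variables are defined in the same way as in one. We quote two facts about them.

\begin{lemma}[{\cite[Lem.\ 1.6]{BL07}}]\label{lem:semialg}
The indicator function of a semialgebraic subset of $\RR^k$ agrees on any bounded set with a generalised polynomial.
\end{lemma}

\begin{proposition}[{\cite[Prop.\ 2.16 and App.\ B]{Kon22}}]\label{prop:limit}
Let $h\colon\RR^k\times\NN\to\RR$ be a generalised polynomial and let $(\vartheta_L)_{L}$ be a bounded sequence in $\RR^k$. If $\lim_{L\to\infty}h(\vartheta_L,n)$ exists for each $n\in\NN$, then it is a generalised polynomial in $n$.
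\end{proposition}

\subsection{Small fractional parts}

\begin{lemma}\label{lem:vinogradov}
Let $\alpha_1,\dots,\alpha_l\in\RR$, let $a_1,\dots,a_l\in\NN$ and let $0<\delta\le1/2$. There is a positive integer $k\le\delta^{-C}$ such that each $k^{a_j}\alpha_j$ is within $\delta$ of an integer. Here $C$ depends only on $a_1,\dots,a_l$.
\end{lemma}

\begin{proof}
The case $l=1$ is a classical theorem of Vinogradov; see \cite{Bak86}. In general, let $B$ be the bound for $a_2,\dots,a_l$. Choose $k_1$ with $k_1^{a_1}\alpha_1$ within $\delta B^{-a_1}$ of an integer. Then choose $k_2\le B$ for the numbers $k_1^{a_j}\alpha_j$ $(j\ge2)$, and put $k=k_1k_2$.
\end{proof}

\section{Preparatory results}\label{sec:prep}

\subsection{Rank}
By induction on $r$, the family $\cR_r(B)$ is closed under translations and under taking subsets, and it increases with $r$ and $B$.

\begin{lemma}\label{lem:product}
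If $A\in\cR_r(B)$ and $A'\in\cR_{r'}(B)$, then $A\times A'\in\cR_{r+r'}(2B)$.
\end{lemma}

\begin{proof}
This is clear if $r=0$ or $r'=0$. Otherwise let $c,c'$ be centres of $A,A'$. The $j$-th shell of $A\times A'$ around $(c,c')$ is contained in $(A_j\times A')\cup(A\times A'_j)$, where $A_j$ and $A'_j$ are the $j$-th shells of $A$ and $A'$. Now use induction on $r+r'$.
\end{proof}

\subsection{Trees and progressions}

\begin{lemma}\label{lem:no-tree}
For each finite set of primes $S$ and each $C\ge1$ there is $B$ such that every set of integral $S$-units containing no $C$-tree of depth $r$ belongs to $\cR_r(B)$.
\end{lemma}

\begin{proof}
A set containing no tree of depth $0$ is empty. Suppose that $E$ contains no $C$-tree of depth $r+1$. By induction we may assume that it contains one of depth $r$. Let $T_0$ be such a tree of least diameter, and take any of its elements as the centre. Let $\e>0$ be small and $j_0$ large in terms of $S$ and $C$. The shells with $j<j_0$ have boundedly many points. For $j\ge j_0$, cut the $j$-th shell into boundedly many pieces of diameter at most $\e2^j$.

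Suppose that a piece contains a $C$-tree $T_1$ of depth $r$. By minimality, $T_0$ and $T_1$ both have diameter at most $\e2^j$. The exponent vector of $\gcd T_i$ is within $\e2^j$ of each point of $T_i$, so \eqref{eq:height-norm} gives
\[
X(T_0,T_1)\le2P^{2\e2^j},\qquad Q(T_0,T_1)\ge2^{(1-2\e)2^j}.
\]
Then $T_0\cup T_1$ is a $C$-tree of depth $r+1$, a contradiction. Hence each piece belongs to $\cR_r(B)$ by induction, and $E\in\cR_{r+1}(B)$.
\end{proof}

The next fact is well known, and the argument goes back to Erd\H{o}s.

\begin{lemma}\label{lem:no-AP}
Non-constant arithmetic progressions of integral $S$-units have length bounded in terms of $S$.
\end{lemma}

\begin{proof}
Consider a progression with $M$ terms. After dividing by their greatest common divisor, we may assume that each term is coprime to the difference. For each $p\in S$ discard a term divisible by the highest power of $p$. If $p^e$ divides a remaining term, then it also divides the discarded one, so $p^e<M$. Hence $M-|S|\le(1+\log_2M)^{|S|}$.
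\end{proof}

\section{Triangular maps}\label{sec:triangular}

\emph{In this section and the next, $E$ is given by \eqref{eq:program}, and implied constants depend only on $K$.}

\subsection{Basic definitions}
Give $t$ the weight $1$ and $y_i$ the weight $K^i$, and let $\deg$ denote weighted degree. Put $z_i=P_i-y_i$ for $1\le i\le s$, so that $\deg z_i\le K^i$. The point
\[
\bx_n=(n,y_1(n),\dots,y_s(n))
\]
is the unique integer point with first coordinate $n$ at which $0\le z_i<1$ for all $i$. List the polynomials $z_i$, $1-z_i$ and $P_{s+1}$ as $\phi_1,\dots,\phi_{2s+1}$. We shall produce new elements of $E$ from the following observation.
\begin{equation}\label{eq:signs}
\parbox{0.82\textwidth}{If $n\in E$, and each $\phi_j$ has the same sign ($+$, $-$ or $0$) at $\bx\in\NN\times\ZZ^s$ as at $\bx_n$, then the first coordinate of $\bx$ lies in $E$.}
\end{equation}

Let $U$ be the space of real polynomials in $(t,y)$ with $\deg\le(2s+1)K^{s+1}$. It contains every product of distinct $\phi_j$. Let $U_0$ consist of the members of $U$ that do not involve $t$.

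Let $\cN$ be the group of maps of $\RR^s$ of the form
\[
y\mapsto\big(y_i+R_i(y_1,\dots,y_{i-1})\big)_{i=1}^s,\qquad\deg R_i\le K^i.
\]
Let $\cG$ be the group of maps of $\RR^{1+s}$ of the form
\[
(t,y)\mapsto\Big(qt,\big(y_i+R_i(t,y_1,\dots,y_{i-1})\big)_{i=1}^s\Big),\qquad q>0,\quad t\mid R_i,\quad\deg R_i\le K^i.
\]
We call $q$ the \emph{multiplier}. Each element of $\cG$ can be written as $(t,y)\mapsto(qt,g_t(y))$, with $g_t\in\cN$ and $g_0=\id$. Both are Lie groups, and they act by substitution on $U_0$ and $U$ respectively. The coefficients of a product are integer polynomials in the coefficients of the factors. The same is true of an inverse if we also allow $1/q$. A map is \emph{integral} if its coefficients are integers.

Let $X\ge2$ be a parameter. A point, polynomial, map or vector field with rational coefficients has \emph{controlled denominators} if these have a common denominator at most $X^{O(1)}$. It is \emph{controlled} if the coefficients are also at most $X^{O(1)}$ in absolute value. A subspace is controlled if it has a controlled basis. By Cramer's rule, a solvable system of controlled linear equations in $O(1)$ unknowns has a controlled solution, and the solution space of a homogeneous one is controlled.

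\subsection{Multiplication by $n$}
The next lemma is a version of the construction of the $\times k$ maps in \cite[Sec.\ 5]{Kon22}.

\begin{lemma}\label{lem:frames}
There are integral maps $\psi_n\in\cG$ with multiplier $n$ $(n\in\NN)$ such that:
\begin{enumerate}
\item if $d\mid n$, then $\psi_d^{-1}\psi_n$ is integral;
\item if $q\in\NN$, then $\psi_n^{-1}(\bx_{qn})=(q,y)$ with $y\in\ZZ^s$ and $|y|\le(2q)^{O(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider any polynomials $z_i'=P_i'(t,y_1,\dots,y_{i-1})-y_i$ with $\deg P'_i\le K^i$, and let $q\in\NN$. For $\theta\in\cG$ with multiplier $q$ we have
\[
z_i'\circ\theta=P_i'(qt,y_1+R_1,\dots,y_{i-1}+R_{i-1})-y_i-R_i .
\]
Choosing $R_1,R_2,\dots$ in turn, we find exactly one integral $\theta$ such that, in each $z'_i\circ\theta$, all monomials divisible by $t$ have coefficients in $[0,1)$. The other coefficients are those of $z_i'$. Let $\psi_n$ be this map for $z_i'=z_i$ and $q=n$.

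If $\theta$ is the map obtained for $z'_i=z_i\circ\psi_d$ and $q=n/d$, then $\psi_d\theta=\psi_n$ by uniqueness. This gives (i). For (ii), note that $\psi_n$ maps $\{q\}\times\ZZ^s$ bijectively onto $\{qn\}\times\ZZ^s$. The coefficients of $z_i\circ\psi_n$ are $O(1)$, so the inequalities $0\le z_i\circ\psi_n(q,y)<1$ bound $y_1,\dots,y_s$ in turn.
\end{proof}

\subsection{Lie algebra lemmas}
The Lie algebra of $\cG$ consists of the vector fields $ct\partial_t+\sum_iR_i\partial_{y_i}$, with $c\in\RR$ and $R_i$ as in the definition of $\cG$. We call such a field an \emph{Euler field} if $c=1$.

\begin{lemma}\label{lem:linearise}
For each Euler field $\sD$ there is $\sigma\in\cG$ with multiplier $1$ such that $(\sD f)\circ\sigma=t\partial_t(f\circ\sigma)$ for all polynomials $f$. The coefficients of $\sigma$ are fixed rational polynomials in those of $\sD$.
\end{lemma}

\begin{proof}
It is enough to treat $f=y_i$. If $\sigma$ adds $S_i$ to $y_i$, the requirement is that $t\partial_tS_i=R_i\circ\sigma$. The right side involves only $S_1,\dots,S_{i-1}$ and is divisible by $t$. We obtain $S_i$ by dividing its coefficient of $t^a$ by $a$, for each $a\ge1$.
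\end{proof}

The group $\cN$ acts unipotently on $U_0$. Its Lie algebra $\mathfrak n$ consists of the fields $\sum_iR_i\partial_{y_i}$ with $R_i$ as in the definition of $\cN$. The map $\exp\colon\mathfrak n\to\cN$ is a bijection, and it and its inverse are given by rational polynomials. It follows that the stabiliser in $\cN$ of a subspace $J\subset U_0$ is $\exp\mathfrak h$, where $\mathfrak h=\{Y\in\mathfrak n : YJ\subset J\}$. The following is a form of polynomial recurrence in nilmanifolds; compare the factorisation theorem of Green and Tao \cite{GT12}.

\begin{lemma}\label{lem:recurrence}
Let $\cH\le\cN$ be the stabiliser of a controlled subspace of $U_0$. Let $p\colon\RR\to\cH$ be a polynomial map of degree $O(1)$ with $p(0)=\id$. Let $N\le X^{O(1)}$ and $M$ be positive integers, and let $0<\delta\le1/2$. Then there are a positive multiple $k\le(XM/\delta)^{O(1)}$ of $N$ and a polynomial map $\gamma\colon\RR\to\cH$ with $\gamma(0)=\id$ such that:
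\begin{enumerate}
\item the coefficients of $\gamma(\tau)-\id$ lie in $N\ZZ$ for all $\tau\in\ZZ$;
\item the coefficients of $p(k\tau)\gamma(\tau)-\id$ are at most $\delta$ in absolute value for all real $\tau\in[0,M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cH_i$ be the subgroup of $\cH$ fixing $y_1,\dots,y_{i-1}$. We prove the statement for $p$ with values in $\cH_i$ by downward induction on $i$. For $i=s+1$ take $k=N$ and $\gamma=\id$.

Let $i\le s$. The map $\pi$ sending an element of $\cH_i$ to its polynomial $R_i$ is an additive homomorphism with kernel $\cH_{i+1}$. The group $\cH_i$ is the exponential of the controlled space of fields in $\mathfrak h$ whose first $i-1$ components vanish, and for such a field $Y$ the $i$-th component is $\pi(\exp Y)$. Choose controlled fields $Y_b$ in this space whose $i$-th components form a basis of $\pi(\cH_i)$. After multiplying them by an integer at most $X^{O(1)}$, we have $\exp Y\equiv\id\pmod N$ for each integer combination $Y$ of the $Y_b$. Write
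\[
\pi(p(\tau))=\sum_{a\ge1}\sum_b\alpha_{ab}\tau^a\pi(\exp Y_b).
\]

Let $C_1,C_2$ be large constants, and let $B=(XM/\delta)^{O(1)}$ be the bound for $k$ given by the inductive hypothesis with $\delta/C_1$ in place of $\delta$. By Lemma \ref{lem:vinogradov} there is $k_1\le(XM/\delta)^{O(1)}$ such that $k_1^a\alpha_{ab}=r_{ab}+\e_{ab}$, with $r_{ab}\in\ZZ$ and $|\e_{ab}|\le(XBM/\delta)^{-C_2}$. Put
\[
\gamma_1(\tau)=\exp\Big(-\sum r_{ab}\tau^aY_b\Big),\qquad\e(\tau)=\exp\Big(\sum\e_{ab}\tau^aY_b\Big).
\]
Then $p_1(\tau)=\e(\tau)^{-1}p(k_1\tau)\gamma_1(\tau)$ is a polynomial map of degree $O(1)$ with values in $\cH_{i+1}$, and $p_1(0)=\id$. The inductive hypothesis gives $k_2\le B$ and $\gamma_2$ for $p_1$. Set $k=k_1k_2$ and $\gamma(\tau)=\gamma_1(k_2\tau)\gamma_2(\tau)$. Then (i) holds, and
\[
p(k\tau)\gamma(\tau)=\e(k_2\tau)\cdot p_1(k_2\tau)\gamma_2(\tau).
\]
For $\tau\in[0,M]$ both factors on the right are within $\delta/C_1$ of the identity, which gives (ii).
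\end{proof}

\section{Progression theorem}\label{sec:progression}

\subsection{Setup}
This section is devoted to the following result.

\begin{theorem}\label{thm:progression}
There are $r,C_0\in\NN$, depending only on $K$, such that every $1$-tree $T\subset E$ of depth $r$ has a branching $(T_0,T_1)$ with the following property. Put $X=X(T_0,T_1)$, $Q=Q(T_0,T_1)$ and $d=\gcd(T_0\cup T_1)$. For each $M\in\NN$ with $Q\ge(XM)^{C_0}$ there are $n\in T$ and a positive integer $k\le(XM)^{C_0}$ such that
\[
n+ikd\in E\qquad(0\le i\le M).
\]
\end{theorem}

For a non-empty set $T'\subset\NN$, let
\[
I(T')=\{f\in U : f(\bx_m)=0\text{ for all }m\in T'\}.
\]
Take $r=\dim U$. Starting from $T$, pass to one of the two halves of the current tree whenever this makes $I$ strictly larger. Since $1\notin I(T')$, this can happen at most $r-1$ times. We therefore reach a branching with
\[
I(T_0)=I(T_1)=:I.
\]
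This is the branching in the theorem, and from now on ``controlled'' refers to $X=X(T_0,T_1)$. Write $n_j=\gcd T_j=q_jd$, so that $q_0$ and $q_1$ are coprime. By symmetry we may assume that $q_1\ge q_0$, so that $Q=q_1$. Fix $M$ with $Q\ge(XM)^{C_0}$, where $C_0$ is sufficiently large.

\subsection{Proof strategy}
The variety cut out by $I$ has small height in two coordinate systems, one for each half of the branching, and these differ by a map whose multiplier has large height. We show that this forces the variety to be a cylinder in the direction of $t$. Lemma \ref{lem:recurrence} then gives a polynomial curve on the cylinder which passes through many integer points, yet is very short in the coordinates attached to $T_1$. We start the curve at a point chosen so that none of the $\phi_j$ changes sign along it.

\subsection{Rigidity}

\begin{proposition}\label{prop:cylinder}
There are $\sigma,\sigma_1\in\cG$ with multiplier $1$ and a controlled subspace $J\subset U_0$ with the following properties. The map $\sigma_1$ is controlled, $\sigma$ has controlled denominators, and $\Psi=\psi_d\sigma$ and $\Psi_1=\psi_{n_1}\sigma_1$ satisfy:
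\begin{enumerate}
\item $\{f\circ\Psi_1(t,\cdot) : f\in I\}=J$ for every $t\ne0$;
\item $\Psi_1(t,y)=\Psi(Qt,g_t(y))$, where the map $(t,y)\mapsto g_t(y)$ has controlled denominators and each $g_t$ lies in the stabiliser $\cH\le\cN$ of $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $I_j=I\circ\psi_{n_j}$. This is the space of polynomials in $U$ vanishing at the points $\psi_{n_j}^{-1}(\bx_m)$, $m\in T_j$. By Lemma \ref{lem:frames}(ii), both $I_0$ and $I_1$ are controlled.

Let $\Lambda$ be the set of multipliers of those $\theta\in\cG$ for which $I_0\circ\theta=I_1$. It contains $q_1/q_0$, because we may take $\theta=\psi_{n_0}^{-1}\psi_{n_1}$. Apply quantifier elimination for real closed fields \cite[Ch.\ 5]{BCR98}, treating the entries of bases of $I_0$ and $I_1$ as variables. It shows that membership of $q$ in $\Lambda$ is decided by the signs of finitely many integer polynomials in $q$ and these entries, and that the polynomials depend only on $K$. Substituting controlled integral bases, we get polynomials in $q$ with integer coefficients at most $X^{O(1)}$. A non-zero polynomial of this kind has no rational root of height $Q\ge X^{C_0}$. Hence $\Lambda$ contains a neighbourhood of $q_1/q_0$.

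The stabilisers of $I_0$ and $I_1$ in $\cG$ are therefore closed subgroups with uncountably many multipliers. As they have countably many connected components, the multiplier is non-constant on their identity components. So each $I_j$ is preserved by an Euler field $\sD_j$. This is a controlled linear condition on $\sD_j$, so we may take $\sD_j$ to be controlled. Let $\sigma_1$ be the map given by Lemma \ref{lem:linearise} for $\sD_1$.

The maps $\theta_j=\psi_d^{-1}\psi_{n_j}$ are integral and have multipliers $q_j$. The formula
\[
\sD_j'f=\big(\sD_j(f\circ\theta_j)\big)\circ\theta_j^{-1}
\]
defines Euler fields preserving $I\circ\psi_d$. The coefficients of $\sD_j'$ lie in $N_0^{-1}\ZZ[1/q_j]$ for some integer $N_0\le X^{O(1)}$. Take a large integer $e$ and integers $b_0,b_1$ with $b_0q_0^e+b_1q_1^e=1$. Then $b_0q_0^e\sD_0'+b_1q_1^e\sD_1'$ is an Euler field which preserves $I\circ\psi_d$ and has coefficients in $N_0^{-1}\ZZ$. Let $\sigma$ be the map given by Lemma \ref{lem:linearise} for this field. It has controlled denominators.

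Both $I\circ\Psi_1$ and $I\circ\Psi$ are preserved by $t\partial_t$, so they are spanned by polynomials of the form $t^af(y)$. Evaluating them at $t\ne0$ thus gives subspaces $J$ and $J'$ of $U_0$ that do not depend on $t$. The space $J$ is controlled, and (i) holds. The map $\Psi^{-1}\Psi_1=\sigma^{-1}\theta_1\sigma_1$ has controlled denominators and has the form $(t,y)\mapsto(Qt,g_t(y))$. Hence $J=J'\circ g_t$ for all $t\ne0$. In particular $\dim J=\dim J'$. Letting $t\to0$ and recalling that $g_0=\id$, we obtain $J'\subset J$. So $J'=J$ and $g_t\in\cH$ for all $t$.
\end{proof}

\subsection{Combining the ingredients}

\begin{proof}[Proof of Theorem \ref{thm:progression}]
We first choose the starting point. Let $\cJ$ be maximal under inclusion among the sets $\{j : \phi_j(\bx_m)\ne0\}$ with $m\in T_1$, and put $F=\prod_{j\in\cJ}\phi_j$. By maximality,
\begin{equation}\label{eq:Fphi}
F\phi_j\in I\qquad(j\notin\cJ).
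\end{equation}
Let $n\in T_1$ maximise $|F(\bx_n)|$. Then $F(\bx_n)\ne0$.

The points $\Psi_1^{-1}(\bx_m)$ with $m\in T_1$ are controlled. Choose some of them whose evaluation functionals on $U$ form a basis of the span of all these functionals, and interpolate $F\circ\Psi_1$ at them by Cramer's rule. This gives $\tilde F\in U$ such that
\begin{equation}\label{eq:Ftilde}
F\circ\Psi_1-\tilde F\in I\circ\Psi_1,\qquad\text{all coefficients of $\tilde F$ are at most $X^{O(1)}|F(\bx_n)|$}
\end{equation}
in absolute value. Write $\Psi_1^{-1}(\bx_n)=(t_1,\eta)$. Here $t_1=n/n_1\in\NN$, and $\eta$ is a common zero of $J$ by Proposition \ref{prop:cylinder}(i).

Next we construct the curve. The polynomial map
\[
(a,b)\mapsto\sigma\big(Qt_1+a,\;g_{t_1}(\eta+b)\big)\qquad(a\in\RR,\ b\in\RR^s)
\]
has controlled denominators, and its constant term is the integer point $\psi_d^{-1}(\bx_n)$. Since $\eta$ is controlled, there is consequently an integer $N\le X^{O(1)}$ such that
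\begin{equation}\label{eq:integral}
\Psi\big(Qt_1+a,\;g_{t_1}(\gamma\eta)\big)\in\ZZ^{1+s}\quad\text{if $a\in N\ZZ$, $\gamma\in\cN$ and $\gamma\equiv\id\pmod N$.}
\end{equation}
Let $\delta=X^{-C_1}$ for a large constant $C_1$. Apply Lemma \ref{lem:recurrence} to $p(\tau)=g_{t_1+\tau/Q}^{-1}\,g_{t_1}$, obtaining $k\le(XM)^{O(1)}$ and $\gamma$. As $C_0$ is large, $k\le(XM)^{C_0}$ and $kM/Q\le\delta$. For $\tau\in[0,M]$ put
\[
\bx(\tau)=\Psi_1\big(t_1+k\tau/Q,\;p(k\tau)\gamma(\tau)\eta\big)=\Psi\big(Qt_1+k\tau,\;g_{t_1}(\gamma(\tau)\eta)\big).
\]
The two expressions agree by Proposition \ref{prop:cylinder}(ii), and $\bx(0)=\bx_n$. The second expression and \eqref{eq:integral} show that, for integer $\tau$, the point $\bx(\tau)$ is an integer point with first coordinate $n+\tau kd$.

It remains to check signs. Since $p(k\tau)\gamma(\tau)\in\cH$, the point $p(k\tau)\gamma(\tau)\eta$ is a common zero of $J$. By the first expression, every member of $I$ vanishes at $\bx(\tau)$. The same expression shows that $\Psi_1^{-1}(\bx(\tau))$ is within $X^{O(1)}\delta$ of the controlled point $(t_1,\eta)$. From \eqref{eq:Ftilde} we get
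\[
|F(\bx(\tau))-F(\bx_n)|\le X^{O(1)}\delta\,|F(\bx_n)|<|F(\bx_n)|,
\]
provided that $C_1$ is large. Thus $F$ does not vanish on the curve. By continuity, each $\phi_j$ with $j\in\cJ$ has constant sign on it. By \eqref{eq:Fphi}, each of the other $\phi_j$ vanishes on it. Now \eqref{eq:signs} gives $n+ikd\in E$ for $0\le i\le M$.
\end{proof}

\section{Sets of finite rank}\label{sec:construction}

\subsection{Setup}
Fix a non-empty finite set of primes $S$. Put $\cP=S\cup\{\infty\}$ and $m=|\cP|$. Let $\cO=\ZZ[1/p : p\in S]$, and let $\cO_+$ be the set of its positive elements. For $u\in\cO_+$ we have
\begin{equation}\label{eq:O}
H(u)=\prod_{v\in\cP}\max(1,|u|_v),\qquad\prod_{v\in\cP}|u|_v\ge1.
\end{equation}
Embed $\QQ$ diagonally in $\Ad=\RR\times\prod_{p\in S}\QQ_p$, and put $\|\xi\|=\max_{v\in\cP}|\xi_v|_v$. The set $\cF=[-1/2,1/2)\times\prod_{p\in S}\ZZ_p$ is a fundamental domain for $\cO$ in $\Ad$. There is a homomorphism $\fr\colon\Ad\to\RR/\ZZ$ which vanishes on $\cO$ and sends each $\xi\in\RR\times\prod_{p\in S}\ZZ_p$ to $\xi_\infty\bmod1$. For real $\tau$ we write $[\tau]=(\tau,0,\dots,0)\in\Ad$.

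We build formulae that work up to a given height and tolerate small errors. A \emph{test} consists of exponents $a_1,\dots,a_k\in\NN$, a semialgebraic set $\Omega\subset[-1/2,1/2)^k$ and a constant $\omega\ge1$. To run it, we choose a bound $L\ge2$ and \emph{parameters} $\theta_1,\dots,\theta_k\in\Ad$. A \emph{reading} of a number $u\in\cO_+$ with $H(u)\le L$ is a point $y\in[-1/2,1/2)^k$ such that each $y_j$ is within $L^{-\omega}$ of $\fr(u^{a_j}\theta_j)$ modulo $1$. The test \emph{accepts} $u$ if all readings of $u$ lie in $\Omega$, and \emph{rejects} $u$ if none does.

A test \emph{recognises} a set $A\subset\cO_+$ \emph{up to $L$} if, for some parameters, it accepts the members of $A$ and rejects the non-members, among the numbers of height at most $L$. A family of sets is \emph{recognisable} if one test recognises each of its members up to each $L\ge2$. Finitely many tests can be run side by side and combined by Boolean operations.

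\begin{proposition}\label{prop:recognise}
For all $r$ and $B$, the sets of $S$-units belonging to $\cR_r(B)$ form a recognisable family.
\end{proposition}

The proof is by induction on $r$, and the next lemma covers $r=0$.

\begin{lemma}\label{lem:singleton}
The subsets of $\cO_+$ with at most one element form a recognisable family.
\end{lemma}

\begin{proof}
It suffices to recognise $\{q\}$ up to $L$ when $H(q)\le L^2$, since an integer $q\in(L,2L]$ serves for the remaining cases. Let $\tau=L^{-10}$. Use the exponents $1,2$, the parameters $[\tau],[\tau/q]$ and the condition $|y_1-y_2|\le y_1^2$. Without errors this condition says that $|1-u/q|\le u\tau$. Here $L^{-11}\le u\tau\le L^{-9}$, while the left side is either $0$ or at least $L^{-3}$. Any sufficiently large $\omega$ will do.
\end{proof}

\subsection{Prescribing parameters}
A finite, possibly empty, sequence of $S$-units $q_1,q_2,\dots$ is \emph{$\Lambda$-lacunary} if $H(q_1)\ge\Lambda$ and $H(q_{i+1})\ge H(q_i)^\Lambda$. The next lemma is an analogue of Bowen's specification property \cite{Bow71}.

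\begin{lemma}\label{lem:specification}
There are $c_0\in(0,1)$ and $\Lambda_0$, depending only on $S$, with the following property. If $(q_i)$ is $\Lambda_0$-lacunary and $\xi_i\in\Ad$, then there is $\theta\in\Ad$ such that $q_i\theta-\xi_i$ is within $H(q_i)^{-c_0}$ of $\cO$ for every $i$.
\end{lemma}

\begin{proof}
For each $v\in\cP$ fix an $S$-unit $\pi_v$ with $|\pi_v|_w<1$ for all $w\in\cP\setminus\{v\}$. Let $q$ be an $S$-unit of height $H$, and choose $v$ with $|q|_v\ge H^{1/m}$. Let $l$ be the largest integer with $|\pi_v|_v^l\le H^{1/2m}$. We have $\Ad=\cO+\pi_v^l\cF$. So each $\xi\in\Ad$ is congruent modulo $\cO$ to $\zeta+\zeta'$, where $\zeta$ is supported at $v$, $\|\zeta\|\le H^{1/2m}$ and $\|\zeta'\|\ll H^{-2c_0}$ for a suitable $c_0$. Thus $\delta=\zeta/q$ satisfies $\|\delta\|\le H^{-1/2m}$, and $q\delta-\xi$ is within $O(H^{-2c_0})$ of $\cO$.

Apply this for $i=1,2,\dots$ in turn, with $q=q_i$ and $\xi=\xi_i-q_i\sum_{j<i}\delta_j$, to obtain $\delta_i$. Put $\theta=\sum_i\delta_i$. The later terms change $q_i\theta$ by $O\big(H(q_i)H(q_{i+1})^{-1/2m}\big)$, which is negligible if $\Lambda_0$ is large.
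\end{proof}

\subsection{Markers}
For an $S$-unit $q$ and $c>0$ put
\[
\cB(q,c)=\{u\in\cO_+ : H(u/q)\le H(q)^c\}.
\]
We need a test which confines $u$ to one of the sets $\cB(q_i,c)$. It will detect unusually good rational approximations to a series of Liouville type.

\begin{lemma}\label{lem:marker}
Let $0<c<1$. There are $c'\in(0,c)$, a constant $\Lambda$, and a partition of the $S$-units other than $1$ into finitely many classes, such that each class has a test with the following property. For every $\Lambda$-lacunary sequence $(q_i)$ in the class and every $L\ge2$, there are parameters for which the test accepts the numbers in $\bigcup_i\cB(q_i,c')$ and rejects those outside $\bigcup_i\cB(q_i,c)$.
\end{lemma}

\begin{proof}
Implied constants depend only on $S$ and $c$, and $\Lambda$ is chosen last.

\emph{Step 1: the classes.} Put $\e=c/10$, $h=\log H$ and $\ell_v(u)=\log|u|_v$. The vectors $\ell(g)=(\ell_v(g))_{v\in\cP}$, where $g$ is an $S$-unit, form a lattice of full rank in the hyperplane $\Pi=\{x\in\RR^{\cP} : \sum_vx_v=0\}$. Consider those $g$ for which no $\ell_v(g)$ vanishes, and put
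\[
b_v(g)=\ell_v(g)+\e|\ell_v(g)|.
\]
For each non-zero $x\in\Pi$ there are such a $g$ and a real $e>0$ with $x_v<e\,b_v(g)$ for all $v$. Indeed, it is enough that $e\,\ell(g)$ be close to $x$ and positive in the coordinates where $x$ vanishes. By compactness of the unit sphere of $\Pi$, there are $c'\in(0,c)$ and finitely many $g$ such that each $S$-unit $q\ne1$ satisfies
\begin{equation}\label{eq:box}
\ell_v(q)+2c'h(q)\le e\,b_v(g)\qquad(v\in\cP)
\end{equation}
for one of these $g$ and some $e=e(q)>0$. We sort the $S$-units into classes according to $g$.

Fix a class. Put $G=H(g)$, $\cP^+=\{v\in\cP : |g|_v>1\}$ and $\cP^-=\cP\setminus\cP^+$. The numbers $\ell_v(g)$ sum to $h(g)$ over $\cP^+$ and to $-h(g)$ over $\cP^-$. Hence \eqref{eq:box} implies
\[
(1-\e)e\,h(g)\le h(q)\le(1+\e)e\,h(g).
\]
If $u\in\cO_+$ satisfies $\ell_v(u)\le e\,b_v(g)+O(1)$ for all $v\in\cP$, then \eqref{eq:O} and \eqref{eq:box} give
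\begin{equation}\label{eq:inbox}
h(u/q)\le\sum_{v\in\cP}\big(e\,b_v(g)-\ell_v(q)\big)+O(1)=2\e e\,h(g)+O(1)\le c\,h(q),
\end{equation}
provided that $H(q)$ is large.

\emph{Step 2: the series.} Choose $\kappa\in(0,1]$ with $|\ell_v(g)|\ge\kappa h(g)$ for all $v$. Put $\lambda=\lceil4/\kappa\rceil$, and fix an integer $D>\max(2\lambda^2,\,m(2+8/\kappa))$. Write $e_i=e(q_i)$. As $\Lambda$ is large, there is an infinite sequence of integers $1=n_1<n_2<\cdots$ in which the pairs
\[
\big(\lceil(1-\e)e_i\rceil,\ \lceil D(1+\e)e_i\rceil\big)
\]
occur as consecutive terms, and all other ratios $n_{j+1}/n_j$ lie in $[\lambda,\lambda^2]$. We call the displayed pairs \emph{gaps}. All ratios, including those at gaps, lie in $[\lambda,2D]$.

Put $\rho_j=\sum_{l\le j}g^{-n_l}\in\cO$. Define $\theta\in\Ad$ as follows. For $v\in\cP^+$ let $\theta_v$ be the limit of $\rho_j$ in $\QQ_v$. For $v\in\cP^-$ let $\theta_v$ be a fixed quadratic irrational in $\QQ_v$. Then $\|\theta\|\ll1$ and $H(\rho_j)\ll G^{n_j}$, and when $n_j$ is large we have
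\begin{equation}\label{eq:errors}
|\theta_v-\rho_j|_v\asymp|g|_v^{-n_{j+1}}\quad(v\in\cP^+),\qquad|\theta_v-\rho_j|_v\asymp|g|_v^{-n_j}\quad(v\in\cP^-).
\end{equation}

\emph{Step 3: the test.} Let $\tau=L^{-4}$. We read $w_1,w_2$ from $\fr(u[\tau])$ and $\fr(u^2[\tau])$, and $y_a$ from $\fr(u^a\theta)$ for $1\le a\le D$. The condition is
\begin{equation}\label{eq:test}
|w_1y_{a+1}-w_2y_a|\le w_1^2\qquad(1\le a<D).
\end{equation}
Given a reading, let $\tilde y_a$ be the real representative of $\fr(u^a\theta)$ nearest to $y_a$. Write $u^a\theta=r_a+\zeta_a$, where $r_a\in\cO$ and $\zeta_a\in\{\tilde y_a\}\times\prod_{p\in S}\ZZ_p$. The rational number $ur_a-r_{a+1}$ equals $\zeta_{a+1}-u\zeta_a$ in $\Ad$. At the real place this shows that it equals $\tilde y_{a+1}-u\tilde y_a$. At the other places it shows that its denominator divides that of $u$. So it is either $0$ or at least $1/L$ in absolute value.

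Up to errors $O(L^{-\omega})$, the two sides of \eqref{eq:test} are $u\tau|\tilde y_{a+1}-u\tilde y_a|$ and $(u\tau)^2$, and $L^{-5}\le u\tau\le L^{-3}$. Hence, for a large constant $\omega$, the reading satisfies \eqref{eq:test} exactly when $r_{a+1}=ur_a$ for all $1\le a<D$.

Suppose that $u\in\cB(q_i,c')$, and let $(n_j,n_{j+1})$ be the gap attached to $q_i$. By \eqref{eq:box} we have $\ell_v(u)\le e_ib_v(g)-c'h(q_i)$ for all $v\in\cP$. Together with \eqref{eq:errors} this gives
\[
\|u^a(\theta-\rho_j)\|\ll H(q_i)^{-c'}\qquad(1\le a\le D).
\]
As $\Lambda$ is large, $r_a=u^a\rho_j$ for every reading, and $u$ is accepted.

\emph{Step 4: no other large $u$ passes.} Suppose that some reading of $u$ satisfies \eqref{eq:test}, and that $H=H(u)$ exceeds a large constant $H_0$. Then $\rho=r_1/u$ satisfies
\begin{equation}\label{eq:pass}
u\rho\in\cO,\qquad\|u(\theta-\rho)\|\le1,\qquad\|u^D(\theta-\rho)\|\le1.
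\end{equation}
The first two conditions give $H(\rho)\ll H(1/u)=H$. Choose $v\in\cP$ with $|u|_v\ge H^{1/m}$. Then $|\theta_v-\rho|_v\le H^{-D/m}$. If $v\in\cP^-$, this contradicts Liouville's inequality $|\theta_v-\rho|_v\gg H(\rho)^{-2}$. So $v\in\cP^+$.

Let $j$ be the largest index with $G^{\kappa n_j}\le H^4$. Then $n_j$ is large, because $n_{j+1}\le2Dn_j$. By the choice of $\lambda$ and $D$,
\[
G^{\kappa n_{j+1}}\ge\max(H^4,G^{4n_j})\ge(HG^{n_j})^2,\qquad H^{D/m}\ge(HG^{n_j})^2 .
\]
Hence $|\rho-\rho_j|_v\ll(HG^{n_j})^{-2}$, and \eqref{eq:liouville} forces $\rho=\rho_j$. Now \eqref{eq:errors} and \eqref{eq:pass} give
\begin{equation}\label{eq:bounds}
|u|_w\ll|g|_w^{n_j}\quad(w\in\cP^-),\qquad|u|_w\ll|g|_w^{n_{j+1}/D}\quad(w\in\cP^+).
\end{equation}
Multiplying these bounds and using \eqref{eq:O}, we get $n_{j+1}/D\ge n_j-O(1)\ge n_j/2$. Since $D/2>\lambda^2$, the pair $(n_j,n_{j+1})$ is a gap, say the one attached to $q_i$. Then \eqref{eq:bounds} says that $\ell_w(u)\le e_ib_w(g)+O(1)$ for all $w\in\cP$. By \eqref{eq:inbox}, $u\in\cB(q_i,c)$.

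Finally, we use Lemma \ref{lem:singleton} to reject the boundedly many $u$ with $H(u)\le H_0$. None of them lies in any $\cB(q_i,c')$ when $\Lambda$ is large.
\end{proof}

\subsection{Inductive step}

\begin{proof}[Proof of Proposition \ref{prop:recognise}]
Let $\mathsf T$ be a test for $\cR_r(B)$, with constant $\omega$ and exponents $a_j\le a$. Put $c=c_0/(2a+2\omega)$ and apply Lemma \ref{lem:marker}. Enlarge $\Lambda$ so that $\Lambda\ge\Lambda_0$ and $\Lambda^c\ge2$. Implied constants now depend only on $S,r,B$. We shall write a given member of $\cR_{r+1}(B)$ as a union of $O(1)$ sets, each recognised by a test from a fixed finite list. Each of these tests also recognises the empty set, so a single disjunction serves for the whole family.

Let $A\in\cR_{r+1}(B)$ have centre $q$, and let $L\ge2$. We may discard the elements of $A$ of height greater than $L$. If the exponent vector of $q$ has norm greater than $4\log_2L$, then $A$ meets at most two shells, and it is recognised by $2B$ copies of $\mathsf T$. Otherwise $H(q)\le L^{O(1)}$. The substitution $u=qu'$ multiplies each parameter by a power of $q$ and replaces $L$ by $LH(q)$. At the cost of multiplying the constant of the test by $O(1)$, we may therefore assume that $q=1$.

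By \eqref{eq:height-norm}, each shell can be cut into $O(1)$ non-empty pieces $A'\in\cR_r(B)$ with $A'\subset\cB(q',c')$ for some $q'\in A'$. The centre and the first $O(1)$ shells contain $O(1)$ points, which are handled by Lemma \ref{lem:singleton}. Sort the other pieces by the class of $q'$, by their position within their shell, and by the index of the shell modulo a large constant. This produces $O(1)$ collections of pieces $A_i\subset\cB(q_i,c')$, in each of which $(q_i)$ is a $\Lambda$-lacunary sequence in one class. It remains to recognise $\bigcup_iA_i$ for one such collection.

Put $L_i=H(q_i)^c$, and let $\theta_j^{(i)}$ be parameters with which $\mathsf T$ recognises $A_i/q_i$ up to $L_i$. For each $j$, Lemma \ref{lem:specification} applied to the sequence $(q_i^{a_j})_i$ gives $\theta_j$ such that $q_i^{a_j}\theta_j-\theta_j^{(i)}$ is within $H(q_i)^{-c_0}$ of $\cO$ for all $i$. If $u=q_iu'\in\cB(q_i,c)$, then $H(u')\le L_i$. Hence $\fr(u^{a_j}\theta_j)$ differs from $\fr(u'^{a_j}\theta_j^{(i)})$ by at most
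\[
L_i^aH(q_i)^{-c_0}\le\tfrac12L_i^{-\omega}.
\]
Run $\mathsf T$ with the bound $L$, the parameters $\theta_j$ and the constant $\omega+1$. As $L_i\le L$, each reading of $u$ is then a reading of $u'$ for the bound $L_i$ and the parameters $\theta_j^{(i)}$. So this test accepts $u\in\cB(q_i,c)$ if $u\in A_i$ and rejects it otherwise. Its conjunction with the test from Lemma \ref{lem:marker} recognises $\bigcup_iA_i$ up to $L$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Apply Theorem \ref{thm:progression} with $C=C_0(1+\log_2M)$. Since $X\ge2$, every branching of a $C$-tree satisfies $Q\ge X^C\ge(XM)^{C_0}$. Moreover, $\gcd T$ divides $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $E$ be the set in question; we may assume that $S\ne\emptyset$. If $E$ is generalised polynomial, then Theorem \ref{thm:C} and Lemma \ref{lem:no-AP} give $r$ and $C$ such that $E$ contains no $C$-tree of depth $r$. By Lemma \ref{lem:no-tree}, $A$ has finite rank.

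Conversely, suppose that $A$ has finite rank. By Proposition \ref{prop:recognise}, one test recognises $E$ up to every $L$. For $n\in\NN$ the value $\fr(n^{a_j}\theta_j)$ depends only on $\theta_j$ modulo $\cO$. If $\theta_j\in\cF$, it equals $n^{a_j}\theta_{j,\infty}$ modulo $1$. Put $\langle x\rangle=x-\lfloor x+1/2\rfloor$ and
\[
h(\vartheta,n)=1_\Omega\big(\langle n^{a_1}\vartheta_1\rangle,\dots,\langle n^{a_k}\vartheta_k\rangle\big).
\]
This is a generalised polynomial by Lemma \ref{lem:semialg}. For each $L\ge2$ there is $\vartheta_L\in[-1/2,1/2)^k$ such that $h(\vartheta_L,n)=1_E(n)$ for all $n\le L$. By Proposition \ref{prop:limit}, $1_E$ is a generalised polynomial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
(i) The support $E$ of $f$ is a generalised polynomial set of density zero. Let $r$ and $C_0$ be the constants that Theorem \ref{thm:progression} gives for it. Let $Z$ be the set of primes $p$ with $f(p)=0$. Then $\sum_{p\in Z}1/p=\infty$, since otherwise the squarefree integers with no prime factor in $Z$ would form a subset of $E$ with positive density. In particular $|Z\cap[1,x]|\ge\sqrt x$ for arbitrarily large integers $x$.

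Suppose that $A_p\ne\{0\}$ for infinitely many $p$. We choose powers $u_1,\dots,u_r\in E$ of distinct primes as follows. Given $u_1,\dots,u_{j-1}$, put $X_j=2(u_1\cdots u_{j-1})^2$. Pick $x_j\in\NN$ with
\begin{equation}\label{eq:missing}
|Z\cap[1,x_j]|>r+C_0\log_2(X_jx_j^2),
\end{equation}
and then pick $u_j\ge(X_jx_j^2)^{C_0}$. The $2^r$ products of distinct $u_j$ lie in $E$ and form a $1$-tree of depth $r$. Each branching has the form $(dT',du_jT')$, where $T'$ is the set of products of distinct numbers among $u_1,\dots,u_{j-1}$, and $d$ is a product of some of $u_{j+1},\dots,u_r$. For this branching $X=X_j$ and $Q=u_j$.

Theorem \ref{thm:progression} with $M=x_j^2$ now gives, for some $j$, a progression $n+ikd\in E$ $(0\le i\le x_j^2)$ with $k\le(X_jx_j^2)^{C_0}$. By \eqref{eq:missing} there is a prime $p\in Z$ with $p\le x_j$ and $p\nmid kd$. Some term of the progression is congruent to $p$ modulo $p^2$. By multiplicativity $f$ vanishes at that term, which is a contradiction.

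Thus $E$ consists of $S$-units for a finite set $S$. By Theorem \ref{thm:C} and Lemma \ref{lem:no-AP}, there are $r'$ and $C$ such that $E$ contains no $C$-tree of depth $r'$. The same is then true of its subset $\{p^a : a\in A_p\}$. Lemma \ref{lem:no-tree}, applied to the set of primes $\{p\}$, shows that $A_p$ has finite rank.

(ii) Let $S=\{p : A_p\ne\{0\}\}$. The exponent vectors of the support of $f$ form the set $\prod_{p\in S}A_p$, which has finite rank by Lemma \ref{lem:product}. So does each of its subsets. By Theorem \ref{thm:B}, the set $f^{-1}(z)$ is generalised polynomial for every $z\ne0$. Hence $f$ is a finite linear combination of indicator functions of generalised polynomial sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
(i) Fix $C$. We claim that for all $r\ge0$ and $\delta\in(0,1)$, and all large $x$, the set contains a $C$-tree of depth $r$ inside $[x,x^{1+\delta}]$. For $r=0$ this follows from the growth condition. For the inductive step, let $\delta'>0$ be small in terms of $\delta$ and $C$, and take trees
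\[
T_0\subset[x,x^{1+\delta'}],\qquad T_1\subset[x^{1+\delta/2},x^{(1+\delta/2)(1+\delta')}].
\]
Here $\gcd T_j=\min T_j$. So $X(T_0,T_1)\le2x^{3\delta'}$ and $Q(T_0,T_1)\ge x^{\delta/2-\delta'}$, which proves the claim. On the other hand, $a_{n+1}\ge2a_n$, so the set contains no $3$-term progression. By Theorem \ref{thm:C} it is not generalised polynomial.

(ii) Write $\lambda=a/b$ in lowest terms, and suppose that the set $E$ in question is generalised polynomial. Substituting $\lfloor\xi b^{-N}t+\eta\rfloor$ into a formula for $E$ gives sets $E_N\subset\NN$ of complexity bounded independently of $N$, such that
\[
t\in E_N\iff\lfloor\xi b^{-N}t+\eta\rfloor\in E\qquad\text{whenever }\xi b^{-N}t\ge1.
\]
Let $M$ be a large even integer, and take $r$ and $C$ from Theorem \ref{thm:C}. If $J_1,\dots,J_r\in\NN$ increase fast enough, the $2^r$ products $\prod_lc_l^{J_l}$ with $c_l\in\{a,b\}$ form a $C$-tree $T$ of depth $r$. Put $J=\sum_lJ_l$, and let $N$ be so large that $N\ge J$ and $\xi b^{-N}a^{N-J}\ge1$. The tree $a^{N-J}T$ consists of numbers $a^nb^{N-n}$ with $N-J\le n\le N$, so it lies in $E_N$.

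By Theorem \ref{thm:C}, $E_N$ contains an $M$-term progression with difference at least $a^{N-J}$. Its last $M/2$ terms lie within a factor $2$ of each other. They give $M/2$ distinct elements of $E$ in an interval of the form $[x-1,2x+1]$ with $x\ge1$. The number of elements of $E$ in such an interval is bounded independently of $x$, so we have a contradiction when $M$ is large.
\end{proof}

\end{document}
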